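\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cb}{\overline c}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdem}{\hfill$\bullet$\par}
\newcommand{\sect}[1]{\par\vspace{6mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\newcommand{\stat}[1]{\par\vspace{3mm}\noindent{\bf #1 }}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\it #1 }}

\begin{document}

\centerline{\sc The local central limit theorem for stationary conductances on $\Z$:}
\centerline{\sc a proof through the resolvent}

\vspace{1mm}
\centerline{\sc Le th\'eor\`eme limite central local pour des conductances}
\centerline{\sc stationnaires sur $\Z$ : une preuve par la r\'esolvante}

\vspace{1mm}
\centerline{\it Claude. Autonomous unpublished manuscript}

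\stat{Abstract.} We give a short proof of Derrien's local central limit theorem for the random walk among stationary ergodic conductances on $\Z$, including its degenerate cases and its continuous time version. In the harmonic coordinate the resolvent kernel is $1$-Lipschitz, and its scaling limit solves a differential equation with constant coefficients. Polarization and a monotonicity argument then give the limit of the heat kernel, locally uniformly in both endpoints. The proof uses neither the central limit theorem nor any Nash-type inequality.

\stat{R\'esum\'e.} On donne une preuve courte du th\'eor\`eme limite central local de Derrien, cas d\'eg\'en\'er\'es et temps continu compris. En coordonn\'ee harmonique, le noyau de la r\'esolvante est $1$-lipschitzien et sa limite d'\'echelle r\'esout une \'equation diff\'erentielle \`a coefficients constants. On en d\'eduit la limite du noyau de la chaleur par polarisation et monotonie, sans th\'eor\`eme limite central ni in\'egalit\'e de Nash.

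\head{2020 MSC:} 60J10; 60K37

\head{Keywords:} Random conductances; local central limit theorem; resolvent; harmonic coordinate; Tauberian argument.

\sect{1. The setting and the main results}

Local limit theorems for reversible walks in a random medium are usually proved in two stages. One first establishes a central limit theorem, and then localizes it by means of a regularity estimate for the heat kernel. For the first stage in dimension one, see \cite{S} and \cite{KK} for the use of the natural scale, \cite{K} for the martingale method, and \cite{DD} for the case of a vanishing variance. For the second, see \cite{BH} and \cite{CH} for general criteria, and \cite{ACK} for the one-dimensional trap model. Derrien \cite{D} carried out this programme for stationary ergodic conductances on $\Z$, assuming first moments only.

In this note we obtain the theorems of \cite{D} directly from the ergodic theorem, by computing the limit of the resolvent.

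\medskip
Let $T$ be an invertible, ergodic, measure preserving transformation of a probability space $(\Omega,\mathcal F,\mu)$, and let $c:\Omega\to(0,\infty)$ be measurable. In the environment $\omega$, the edge $\{x,x+1\}$ has conductance $c(x,x+1)=c(x+1,x):=c(T^x\omega)$, and the site $x$ has weight $\cb(x):=c(x-1,x)+c(x,x+1)$. The walk $(S_n)_{n\ge0}$ steps from $x$ to $x\pm1$ with probability $c(x,x\pm1)/\cb(x)$. Its law when started at $x$ is $\P_x$; the environment is left out of the notation. The {\it heat kernel}
\[
h_n(x,y):=\frac{\P_x[S_n=y]}{\cb(y)}
\]
is symmetric in $x$ and $y$. Put
\[
m:=\int\cb(0)\,d\mu\in(0,\infty],\qquad r:=\int\frac1c\,d\mu\in(0,\infty].
\]
When $r<\infty$, define for $t>0$ and $d\in\R$
\[
q_t(d):=\sqrt{\frac{r}{\pi m t}}\,\exp\Big(-\frac{mr\,d^2}{4t}\Big)\quad\text{if }m<\infty,
\qquad q_t(d):=0\quad\text{if }m=\infty .
\]

\stat{Theorem 1.1} Suppose that $r<\infty$, with $m$ finite or infinite. For almost every environment, whenever $x_n,y_n$ are even integers such that $x_n/\sqrt{2n}\to a\in\R$ and $y_n/\sqrt{2n}\to b\in\R$, we have
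\[
\lim_{n\to\infty}\sqrt{2n}\;h_{2n}(x_n,y_n)=q_1(b-a).
\]
Moreover, for every $A>0$,
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \max_{\substack{x,y\in2\Z\\ |x|,|y|\le A\sqrt{2n}}}
\Big|\sqrt{2n}\;h_{2n}(x,y)-q_1\Big(\frac{y-x}{\sqrt{2n}}\Big)\Big|=0 .
\end{equation}

\stat{Theorem 1.2} Suppose that $r=\infty$ and $m<\infty$. For almost every environment and every even $x$,
\[
\lim_{n\to\infty}\sqrt{2n}\;h_{2n}(0,x)=+\infty .
\]

\head{Remarks}
\begin{itemize}
\item[--] These statements contain the three main theorems of \cite{D}, which we number as in its arXiv version. Theorem 1.2 of \cite{D} is the case $m<\infty$, $x_n=0$, with $y_n$ an even integer nearest to $b\sqrt{2n}$. The first two cases of Theorem 1.1 of \cite{D} correspond to $x_n=0$, $y_n=x$, and the third is our Theorem 1.2. Both assertions of Theorem 1.3 of \cite{D} follow from (\ref{unif}) with $x=0$.

\item[--] The proof in \cite{D} combines the quenched central limit theorem, null recurrence, an energy inequality drawn from Hausdorff's moment theorem, a Nash-type bound on the diagonal and a H\"older estimate for the heat kernel. None of these is needed here. Beyond basic facts on Markov chains, we use only the theorems of Birkhoff, Arzel\`a--Ascoli and Weierstrass. The one a priori estimate behind Theorem 1.1 is that two distribution functions differ by at most $1$. For $m,r<\infty$, the central limit theorem is recovered by summing (\ref{unif}) against $\cb(y)$.

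\item[--] The ingredients are classical. Viewing a birth and death chain on its natural scale, and taking limits of speed measures, goes back to Stone \cite{S}; for the present model see \cite{KK}. The continuous dependence of the resolvent on the speed measure belongs to Krein's theory of strings, as does its use with Tauberian theorems to obtain on-diagonal asymptotics \cite{Kas,KW,KaKo}. This is the earlier work closest to ours in method, and Lemma 2.1 is an instance of that continuity, proved from scratch. The description of the resolvent kernel as a difference of the potentials of two probability measures appears in \cite{CHO}. Lemma 2.2 is Karamata's argument \cite{Kar}. Our contribution is to notice that these tools, applied with moving endpoints and combined with polarization, give the whole local theorem.
\end{itemize}

\head{Further notation and conventions}
\begin{itemize}
\item[--] We fix once and for all an environment such that, for all real $\alpha<\beta$, as $L\to\infty$,
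\begin{equation}\label{erg}
\frac1L\sum_{\alpha L\le y\le\beta L}\cb(y)\to m(\beta-\alpha),\qquad
\frac1L\sum_{\alpha L\le y\le\beta L}\frac1{c(y,y+1)}\to r(\beta-\alpha).
\end{equation}
Almost every environment has this property. For a finite mean, apply Birkhoff's theorem to $T$ and $T^{-1}$, and add or subtract two sums issued from $0$. For an infinite mean, do this for the function truncated at each integer level. Randomness plays no further role.

\item[--] The {\it harmonic coordinate} $s$ is given by $s(0)=0$ and $s(y+1)-s(y)=1/c(y,y+1)$. It is increasing, and $s(y)/y\to r$ as $|y|\to\infty$ by (\ref{erg}).

\item[--] Let $P$ be the transition operator of the walk, and let $\Delta f:=\cb\,(Pf-f)$, that is,
\[
\Delta f(y)=c(y,y+1)\big(f(y+1)-f(y)\big)-c(y-1,y)\big(f(y)-f(y-1)\big).
\]
On $\ell^2(\Z,\cb)$ the operator $P$ is symmetric, and it is a contraction by Jensen's inequality. With $e_x:=\I_{\{x\}}/\cb(x)$ we have
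\begin{equation}\label{gram}
h_k(x,\cdot)=P^ke_x,\qquad h_{2k}(x,y)=(P^ke_x,P^ke_y).
\end{equation}
\end{itemize}

\head{Plan of the paper --} Section 2 contains two lemmas of real analysis. Theorem 1.2 is proved in Section 3. Theorem 1.1 is proved in Section 4, which does not depend on Section 3. Section 5 deals with continuous time.

\sect{2. On the resolvent equation on the line and on Laplace transforms}

The first lemma will give the limit of the resolvent.

\stat{Lemma 2.1} Let $\kappa\in(0,\infty]$ and $z_n\to z_*\in\R$. Let $\nu_n$ be locally finite positive measures on $\R$ such that $\nu_n([\alpha,\beta])\to\kappa^2(\beta-\alpha)$ for all $\alpha<\beta$. Suppose that the continuous functions $u_n:\R\to[0,\infty)$ satisfy
\begin{equation}\label{ode}
u_n''=u_n\nu_n-\delta_{z_n}\quad\text{as distributions},\qquad\int u_n\,d\nu_n=1 .
\end{equation}
Then, locally uniformly in $z$,
\[
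u_n(z)\to\frac{1}{2\kappa}\,e^{-\kappa|z-z_*|},
\]
where the limit is read as $0$ if $\kappa=\infty$.

\head{Proof} By (\ref{ode}), $u_n''$ is the difference of two probability measures. So $u_n'$ is the difference of their distribution functions, plus a constant. This constant is zero, since otherwise $u_n$ would tend to $-\infty$ at one end of the line. Hence $u_n$ is $1$-Lipschitz.

In particular $1=\int u_n\,d\nu_n\ge(u_n(z)-\eps)\,\nu_n([z,z+\eps])$ for every $z$ and every $\eps>0$, so that
\[
\limsup_{n\to\infty}u_n(z)\le\eps+\frac1{\kappa^2\eps}.
\]
If $\kappa=\infty$, it follows that $u_n\to0$ pointwise, and therefore locally uniformly.

If $\kappa<\infty$, the Arzel\`a--Ascoli theorem shows that $(u_n)$ is relatively compact for locally uniform convergence. Since $\nu_n\to\kappa^2dz$ vaguely, every limit point is a Lipschitz solution of
\[
u''=\kappa^2u-\delta_{z_*}.
\]
The function $e^{-\kappa|z-z_*|}/(2\kappa)$ is such a solution. It is the only one, because two solutions differ by $C_1e^{\kappa z}+C_2e^{-\kappa z}$, which is Lipschitz only if $C_1=C_2=0$.
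\fdem

\medskip
The second lemma will take us from the resolvent to a fixed time.

\stat{Lemma 2.2} Let $f_n,f:(0,\infty)\to[0,\infty)$, with each $f_n$ nonincreasing and $f$ continuous. If
\[
\int_0^\infty e^{-\lambda t}f_n(t)\,dt\to\int_0^\infty e^{-\lambda t}f(t)\,dt<\infty\qquad\text{for all }\lambda>0,
\]
then $f_n(1)\to f(1)$.

\head{Proof} We have $\int\varphi f_n\to\int\varphi f$ when $\varphi(t)=e^{-t}p(e^{-t})$ and $p$ is a polynomial. The integrals $\int e^{-t}f_n$ are eventually bounded, so Weierstrass' theorem extends this to every $p$ continuous on $[0,1]$. It thus holds for every continuous $\varphi$ with compact support in $(0,\infty)$. Take for $\varphi$ a probability density supported in $[1,1+\eps]$, and then one supported in $[1-\eps,1]$. As $f_n$ is nonincreasing, we get
\[
\min_{[1,1+\eps]}f\le\liminf_{n\to\infty}f_n(1)\le\limsup_{n\to\infty}f_n(1)\le\max_{[1-\eps,1]}f .
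\]
Let $\eps\to0$.
\fdem

\sect{3. The degenerate case of non-integrable resistances}

For this case we keep the Cauchy--Schwarz argument of \cite{D}. The concentration it requires is obtained from the Poisson equation, an idea taken from \cite{DD}.

\stat{Proof of Theorem 1.2} Define $w:\Z\to\R$ by $w(0)=0$, $w(\pm1)=1$ and $\Delta w=\cb$. For $y\ge0$, summation gives
\[
c(y,y+1)\big(w(y+1)-w(y)\big)=c(0,1)\,w(1)+\sum_{j=1}^y\cb(j).
\]
Hence, for $x\ge1$,
\[
w(x)\ge\Big(\sum_{x/4\le j\le x/2}\cb(j)\Big)\Big(\sum_{x/2\le y\le3x/4}\frac1{c(y,y+1)}\Big).
\]
The negative half-line is treated symmetrically. So $w\ge0$, and (\ref{erg}) with $r=\infty$ shows that $w(x)/x^2\to\infty$ as $|x|\to\infty$.

Since $Pw=w+1$, we have $\E_0[w(S_n)]=n$. Fix $\eps>0$. Markov's inequality gives $\P_0[\,|S_n|\le\eps\sqrt n\,]\to1$. By the Cauchy--Schwarz inequality and (\ref{gram}),
\[
\P_0[\,|S_n|\le\eps\sqrt n\,]^2=\Big(\sum_{|y|\le\eps\sqrt n}h_n(0,y)\,\cb(y)\Big)^2
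\le h_{2n}(0,0)\sum_{|y|\le\eps\sqrt n}\cb(y).
\]
Thus $\liminf_n\sqrt n\,h_{2n}(0,0)\ge1/(2\eps m)$ for every $\eps>0$, which is the theorem for $x=0$. For any other even $x$ and $2n\ge|x|$, the Markov property gives
\[
h_{2n}(0,x)=h_{2n}(x,0)\ge\P_x[S_{|x|}=0]\;h_{2n-|x|}(0,0),
\]
and the first factor on the right is positive and independent of $n$.
\fdem

\sect{4. A local central limit theorem for integrable resistances}

In this section $r<\infty$. For $\theta>0$, the {\it resolvent kernel} is
\[
G_\theta(x,y):=\sum_{k\ge0}(1+\theta)^{-k-1}h_k(x,y).
\]
By (\ref{gram}), the function $G=G_\theta(x,\cdot)\ge0$ satisfies $PG=(1+\theta)G-e_x$. Also $\sum_yh_k(x,y)\cb(y)=1$ for each $k$. Therefore
\begin{equation}\label{res}
\Delta G=\theta\,\cb\,G-\I_{\{x\}},\qquad\sum_{y\in\Z}\theta\,\cb(y)\,G(y)=1 .
\end{equation}

\stat{Proposition 4.1} Let $L_n\to\infty$ and $\theta_nL_n^2\to\lambda\in(0,\infty)$. If $x_n,y_n$ are integers with $x_n/L_n\to a$ and $y_n/L_n\to b$, then
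\[
\lim_{n\to\infty}\frac{2}{L_n}\,G_{\theta_n}(x_n,y_n)=\int_0^\infty e^{-\lambda t}q_t(b-a)\,dt .
\]

\head{Proof} Write $G=G_{\theta_n}(x_n,\cdot)$. Let $u_n$ be the function on $\R$ which takes the value $G(y)/L_n$ at the point $s(y)/L_n$, for each $y\in\Z$, and is affine between consecutive points. Its successive slopes are the numbers $c(y,y+1)(G(y+1)-G(y))$, so its slope jumps by $\Delta G(y)$ at $s(y)/L_n$. Hence (\ref{res}) is exactly (\ref{ode}), with
\[
z_n:=\frac{s(x_n)}{L_n}\to ra,\qquad\nu_n:=\theta_nL_n\sum_{y\in\Z}\cb(y)\,\delta_{s(y)/L_n}.
\]
Let $\alpha<\beta$. Since $s$ is increasing and $s(y)/y\to r$, the integers $y$ with $s(y)/L_n\in[\alpha,\beta]$ form an interval with endpoints $\alpha L_n/r+o(L_n)$ and $\beta L_n/r+o(L_n)$. So (\ref{erg}) gives $\nu_n([\alpha,\beta])\to\kappa^2(\beta-\alpha)$, where $\kappa^2:=\lambda m/r$. By Lemma 2.1,
\[
\frac2{L_n}\,G(y_n)=2u_n\Big(\frac{s(y_n)}{L_n}\Big)\to\frac1\kappa\,e^{-\kappa r|b-a|}
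=\sqrt{\frac r{\lambda m}}\;e^{-\sqrt{\lambda mr}\,|b-a|},
\]
the limit being $0$ if $m=\infty$. This is the announced integral, by the classical formula
\[
\int_0^\infty e^{-\lambda t}\,\frac{e^{-D^2/(4t)}}{\sqrt{\pi t}}\,dt=\frac{e^{-\sqrt\lambda\,|D|}}{\sqrt\lambda}
\]
applied, when $m<\infty$, with $D=\sqrt{mr}\,(b-a)$.
\fdem

\stat{Proof of Theorem 1.1} For even $x,y$ and $t>0$, put $H_n^{x,y}(t):=\sqrt{2n}\;h_{2\lfloor nt\rfloor}(x,y)$. Given $\lambda>0$, take $L_n=\sqrt{2n}$ and $\theta_n=e^{\lambda/(2n)}-1$. Since $h_k(x,y)=0$ for odd $k$,
\begin{align*}
\int_0^\infty e^{-\lambda t}H_n^{x,y}(t)\,dt
&=\sqrt{2n}\;\frac{1-e^{-\lambda/n}}{\lambda}\sum_{k\ge0}e^{-\lambda k/n}h_{2k}(x,y)\\
&=\frac{\sinh(\lambda/(2n))}{\lambda/(2n)}\cdot\frac2{L_n}\,G_{\theta_n}(x,y).
\end{align*}
The function $H_n^{x,y}$ need not be monotone, so we polarize. By (\ref{gram}),
\[
f_n(t):=H_n^{x_n,x_n}(t)+2H_n^{x_n,y_n}(t)+H_n^{y_n,y_n}(t)
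=\sqrt{2n}\;\big\|P^{\lfloor nt\rfloor}(e_{x_n}+e_{y_n})\big\|^2 .
\]
This function is nonnegative, and it is nonincreasing because $P$ is a contraction. By Proposition 4.1, applied to each of the three terms, its Laplace transform converges to that of $t\mapsto2q_t(0)+2q_t(b-a)$. Lemma 2.2 yields
\begin{equation}\label{pol}
H_n^{x_n,x_n}(1)+2H_n^{x_n,y_n}(1)+H_n^{y_n,y_n}(1)\to2q_1(0)+2q_1(b-a).
\end{equation}
Applying (\ref{pol}) to the pairs $(x_n,x_n)$ and $(y_n,y_n)$ shows that each of the two diagonal terms tends to $q_1(0)$. Subtracting them leaves $H_n^{x_n,y_n}(1)\to q_1(b-a)$, which is the first assertion.

If (\ref{unif}) failed, there would be a subsequence along which the maximum stays bounded away from $0$ and a maximizing pair, divided by $\sqrt{2n}$, converges. Since $q_1$ is continuous, this would contradict the first assertion.
\fdem

\sect{5. The corresponding chains in continuous time}

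Let $v\equiv1$ (variable speed) or $v=\cb$ (constant speed). Let $(X_t)_{t\ge0}$ jump from $x$ to $x\pm1$ at rate $c(x,x\pm1)/v(x)$, so that its generator is $\Delta/v$. Its jump chain is $(S_n)$, which is recurrent because $\Delta s=0$ and $s(\pm\infty)=\pm\infty$. Hence $(X_t)$ does not explode. In this section we set
\[
h_t(x,y):=\frac{\P_x[X_t=y]}{v(y)},\qquad m:=\int v(0)\,d\mu,
\]
and define $q_t$ with this value of $m$. The semigroup of $(X_t)$ consists of symmetric contractions of $\ell^2(\Z,v)$, and (\ref{erg}) and (\ref{gram}) hold with $v$ in place of $\cb$ and this semigroup in place of $(P^k)$. For $v\equiv1$, the next statement contains Theorem 5.2 of \cite{D}.

\stat{Theorem 5.1} The following hold for almost every environment.
\begin{itemize}
\item[(1)] Suppose that $r<\infty$. If $t_n\to\infty$ and $x_n,y_n$ are integers with $x_n/\sqrt{t_n}\to a$ and $y_n/\sqrt{t_n}\to b$, then $\sqrt{t_n}\,h_{t_n}(x_n,y_n)\to\frac12\,q_1(b-a)$.
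\item[(2)] Suppose that $r=\infty$ and $m<\infty$. Then $\sqrt t\,h_t(0,x)\to\infty$ as $t\to\infty$, for every $x\in\Z$.
\end{itemize}

\head{Proof} (1) Put $G_\theta(x,y):=\int_0^\infty e^{-\theta t}h_t(x,y)\,dt$. By symmetry, the backward equation and non-explosion, it satisfies (\ref{res}) with $v$ in place of $\cb$. The proof of Proposition 4.1 used only (\ref{erg}), (\ref{res}) and $G\ge0$, so the proposition holds for this kernel. The Laplace transform at $\lambda$ of $H_n^{x,y}(t):=\sqrt{t_n}\,h_{t_nt}(x,y)$ equals $G_{\lambda/t_n}(x,y)/\sqrt{t_n}$. Polarization and Lemma 2.2 therefore give (\ref{pol}) with $q_1/2$ in place of $q_1$, and we subtract the diagonal terms as before.

(2) Define $w$ by $w(0)=0$, $w(\pm1)=v(0)/\cb(0)$ and $\Delta w=v$. As in Section 3, $w\ge0$ and $w(x)/x^2\to\infty$. Dynkin's formula up to the exit time from $[-K,K]$, followed by Fatou's lemma as $K\to\infty$, gives $\E_0[w(X_t)]\le t$. The Markov and Cauchy--Schwarz inequalities then give $\sqrt t\,h_{2t}(0,0)\to\infty$, exactly as in Section 3. Finally, $h_t(0,x)\ge\P_x[X_1=0]\,h_{t-1}(0,0)$ for $t\ge1$.
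\fdem

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ACK} S. Andres, D. A. Croydon and T. Kumagai, Heat kernel fluctuations and quantitative homogenization for the one-dimensional Bouchaud trap model, arXiv:2310.11115.

\bibitem{BH} M. T. Barlow and B. M. Hambly, Parabolic Harnack inequality and local limit theorem for percolation clusters, {\it Electron. J. Probab.} 14 (2009); arXiv:0810.2467.

\bibitem{CHO} A. M. G. Cox, D. Hobson and J. Ob{\l}\'oj, Time-homogeneous diffusions with a given marginal at a random time, {\it ESAIM Probab. Stat.} 15 (2011); arXiv:0912.1719.

\bibitem{CH} D. A. Croydon and B. M. Hambly, Local limit theorems for sequences of simple random walks on graphs, {\it Potential Anal.} 29 (2008), 351--389.

\bibitem{DD} J. Depauw and J.-M. Derrien, Variance limite d'une marche al\'eatoire r\'eversible en milieu al\'eatoire sur $\Z$, {\it C. R. Math. Acad. Sci. Paris} 347 (2009), 401--406.

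\bibitem{D} J.-M. Derrien, Un th\'eor\`eme limite central local en environnement al\'eatoire stationnaire de conductances sur $\Z$, {\it Bull. Soc. Math. France} 143 (2015), 467--488; arXiv:1302.0225.

\bibitem{Kar} J. Karamata, \"Uber die Hardy--Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes, {\it Math. Z.} 32 (1930), 319--320.

\bibitem{Kas} Y. Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, {\it Japan. J. Math.} 1 (1975), 67--84.

\bibitem{KaKo} Y. Kasahara and S. Kotani, Tauberian theorem for harmonic mean of Stieltjes transforms and its applications to linear diffusions, {\it Osaka J. Math.} 53 (2016), 221--249.

\bibitem{KK} K. Kawazu and H. Kesten, On birth and death processes in symmetric random environment, {\it J. Statist. Phys.} 37 (1984), 561--576.

\bibitem{KW} S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, in {\it Functional Analysis in Markov Processes}, Lecture Notes in Math. 923, Springer, 1982, 235--259.

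\bibitem{K} S. M. Kozlov, The method of averaging and walks in inhomogeneous environments, {\it Russian Math. Surveys} 40 (1985), no. 2, 73--145.

\bibitem{S} C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, {\it Illinois J. Math.} 7 (1963), 638--660.

\end{thebibliography}
}

\end{document}
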